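\documentclass[10pt,a4paper]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\ver}{ver}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The complexity of the NPS algorithm on two rows]{A short proof of the two-row formula for the complexity of the Novelli--Pak--Stoyanovskii algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Novelli--Pak--Stoyanovskii algorithm sorts a filling of a Young diagram by exchanging neighbouring entries. Krattenthaler and M\"uller conjectured a formula for the average number of exchanges on a diagram with two rows, and Schneider and Sulzgruber proved it by computer algebra. We give a short proof by hand. The hook tableau reduces the problem to counting vertical exchanges, and these are governed by a recurrence of Pascal type.
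\end{abstract}

\maketitle

The Novelli--Pak--Stoyanovskii algorithm (NPS algorithm) turns any filling of a Young diagram $\lambda$ with the numbers $1,\dots,n$ into a standard Young tableau. Along the way it keeps a record, the hook tableau, from which the input can be recovered. The resulting bijection \cite{PS92,NPS97} proves the hook-length formula of Frame, Robinson and Thrall \cite{FRT54}.

Krattenthaler and M\"uller asked for the average number $C(\lambda)$ of exchanges made by the algorithm. As reported in \cite{SS17}, they conjectured that for a partition $\lambda=(a,b)$ with two parts
\[
C(\lambda)=\frac{a(a-1)}{4}+\frac{b(b-3)}{4}-2\sum_{k=1}^{b}\binom{b}{k}\frac{(-1)^k(2k-2)!}{(a-b+2)_{2k-1}},
\]
where $(x)_m=x(x+1)\cdots(x+m-1)$. The only earlier proof we know of is that of Schneider and Sulzgruber \cite[Theorem~6.1]{SS17}. It starts from an expression for $C(\lambda)$ in terms of harmonic numbers, which Sulzgruber \cite{Sul14} derived from his work with Neumann \cite{NS15}. For two rows this expression becomes a combination of five double sums. These are matched with the conjectured formula by an extensive calculation in difference rings, carried out with the package \texttt{Sigma}.

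In this paper we prove the formula without meeting any of these sums. Our only input is the NPS bijection itself, on which the earlier proof also rests. The argument explains both parts of the formula: the polynomial part is the expected sum of the entries of the hook tableau, and the remainder is twice the expected number of vertical exchanges. The idea of comparing the number of exchanges with the hook tableau comes from \cite[Proposition~4.1 and the proof of Theorem~5.1]{SS17}, where the absolute values of its entries are used to obtain bounds. We keep the signs and obtain an identity.

Section~\ref{sec:nps} describes the algorithm, and Section~\ref{sec:average} contains the identity just mentioned, which holds for every shape.

In Section~\ref{sec:two} we count the vertical exchanges on two rows, which completes the proof.

Section~\ref{sec:pq} is a by-product and is not needed for the two-row formula. There the same identity gives a short derivation of the asymptotics under imbalanced scaling found in \cite[Theorem~5.1]{SS17}. We do not revisit the results of \cite{SS17} on balanced scaling.

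\section{The NPS algorithm}\label{sec:nps}

In this section we fix notation and state the one theorem that we quote.

\smallskip
We view a partition $\lambda$ of $n$ as the set of \emph{cells} $(i,j)$ with $1\le j\le\lambda_i$, arranged like the entries of a matrix. The numbers of cells to the right of $(i,j)$ in its row and below $(i,j)$ in its column are denoted by $\arm(i,j)$ and $\leg(i,j)$. A \emph{tableau} places each of the numbers $1,\dots,n$ in its own cell. It is a \emph{standard Young tableau} (SYT) if its rows and columns increase. A \emph{hook tableau} $H$ assigns to every cell an integer with $-\leg(i,j)\le H(i,j)\le\arm(i,j)$.

The algorithm starts with a tableau $T$ and with $H=0$. It visits the columns from right to left, and the cells of each column from bottom to top. On visiting $(i,j)$ it does two things.
\begin{description}
\item[Slide] The entry found in $(i,j)$ is repeatedly exchanged with the smaller of its right and lower neighbours, until it has no such neighbour smaller than itself. Let $(i',j')$ be the cell where it stops.
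\item[Update] The values $H(i,j),\dots,H(i',j)$ are replaced, in this order, by
\begin{equation}\label{eq:update}
H(i+1,j)-1,\ \dots,\ H(i',j)-1,\ j'-j.
\end{equation}
\end{description}
Both steps involve only $(i,j)$ and cells that were visited earlier. The output consists of the sorted tableau $U$ and the final array $H$.

\begin{thm}[\cite{NPS97}]\label{thm:nps}
The map $T\mapsto(U,H)$ is a bijection from the tableaux of shape $\lambda$ to the pairs consisting of an SYT and a hook tableau of shape $\lambda$.
\end{thm}

Throughout, expectations refer to a uniformly random input $T$. By Theorem~\ref{thm:nps} both $U$ and $H$ are then uniformly distributed. Comparing cardinalities gives the hook-length formula, by which the number of SYT of shape $(a,b)$ is
\begin{equation}\label{eq:f}
f(a,b)=(a-b+1)\frac{(a+b)!}{(a+1)!\,b!}.
\end{equation}
We also use \eqref{eq:f} for $a=b-1$, where there is no SYT and the right hand side is zero.

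Let $\hor(T)$ and $\ver(T)$ be the total numbers of horizontal and of vertical exchanges made on input $T$. The \emph{average case complexity} $C(\lambda)$ is the expectation of $\hor(T)+\ver(T)$, and the \emph{worst case complexity} $W(\lambda)$ is its maximum.

\section{Average case complexity}\label{sec:average}

In this section we show that it is enough to count vertical exchanges. Write $A(\lambda)$ and $L(\lambda)$ for the sums of $\arm(i,j)$ and of $\leg(i,j)$ over all cells of $\lambda$.

\begin{prop}\label{prop:signed}
If the algorithm produces the hook tableau $H$ on input $T$, then
\begin{equation}\label{eq:signed}
\hor(T)-\ver(T)=\sum_{(i,j)\in\lambda}H(i,j).
\end{equation}
Consequently
\begin{equation}\label{eq:C}
C(\lambda)=\frac{A(\lambda)-L(\lambda)}{2}+2\,\E(\ver).
\end{equation}
\end{prop}

\begin{proof}
When the algorithm reaches $(i,j)$, the value $H(i,j)$ is still zero. Hence the update \eqref{eq:update} changes the sum of the entries of $H$ by $(j'-j)-(i'-i)$. The corresponding slide consists of $j'-j$ horizontal and $i'-i$ vertical exchanges, which proves \eqref{eq:signed}. The final value $H(i,j)$ is uniform on $\{-\leg(i,j),\dots,\arm(i,j)\}$. Thus $\E(\hor)-\E(\ver)=(A(\lambda)-L(\lambda))/2$, and \eqref{eq:C} follows.
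\end{proof}

\section{Partitions with two parts}\label{sec:two}

The goal of this section is the theorem of Schneider and Sulzgruber.

\begin{thm}\label{thm:two}
Let $\lambda=(a,b)$ with $a\ge b\ge1$. Then
\begin{equation}\label{eq:two}
C(\lambda)=\frac{a(a-1)}{4}+\frac{b(b-3)}{4}-2\sum_{k=1}^{b}\binom{b}{k}\frac{(-1)^k(2k-2)!}{(a-b+2)_{2k-1}}.
\end{equation}
\end{thm}

Set $n=a+b$ and $d=a-b$. We count vertical exchanges one column at a time, and so we look at the tableaux that the algorithm can meet on reaching the first column. Call a tableau of shape $(a,b)$ \emph{presorted} if its rows and columns increase once the first column is removed. By \eqref{eq:f} the number of presorted tableaux is
\begin{equation}\label{eq:presorted}
n(n-1)f(a-1,b-1)=(d+1)\frac{n!}{a!\,(b-1)!}.
\end{equation}
Call a tableau \emph{good} if, for every $k$, the first row contains at least as many of the numbers $1,\dots,k$ as the second row, and \emph{bad} otherwise. Equivalently, a tableau is good if sorting each of its rows yields an SYT. Finally, let $s(n,b)=\sum_{i=0}^{b-1}\binom{n}{i}$.

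\begin{lem}\label{lem:bad}
The number $N(a,b)$ of bad presorted tableaux of shape $(a,b)$ is $(d+1)\,s(n,b)$.
\end{lem}

\begin{proof}
Put $N(a,0)=N(b-1,b)=0$, in agreement with the formula. We distinguish the presorted tableaux according to the position of the entry $n$.

If $n$ is not in the first column, then it is in $(1,a)$ with $a>b$, or in $(2,b)$ with $b>1$. Deleting it leaves an arbitrary presorted tableau of shape $(a-1,b)$ or $(a,b-1)$, and does not affect badness. This case contributes $N(a-1,b)+N(a,b-1)$ bad tableaux.

If $n$ is in $(2,1)$, then the tableau is good, since every entry of the second row exceeds the entry above it.

There remain the $(n-1)f(a-1,b-1)$ presorted tableaux with $n$ in $(1,1)$. Given a good one, delete $n$, shift the first row to the left, mark the entry in $(2,1)$ and sort the second row. The result is an SYT of shape $(a-1,b)$ with a marked entry in its second row. Every such marked SYT arises exactly once, because removing an entry from the second row of an SYT and closing the gap keeps the columns increasing. By \eqref{eq:f} the number of bad tableaux in this case is therefore
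\[
(n-1)f(a-1,b-1)-b\,f(a-1,b)=(d+1)\binom{n-1}{b-1}-d\binom{n-1}{b-1}=\binom{n-1}{b-1}.
\]

Induction on $n$ and Pascal's rule now give
\begin{align*}
N(a,b)&=N(a-1,b)+N(a,b-1)+\binom{n-1}{b-1}\\
&=d\,s(n-1,b)+(d+2)\,s(n-1,b-1)+\big(s(n-1,b)-s(n-1,b-1)\big)\\
&=(d+1)\big(s(n-1,b)+s(n-1,b-1)\big)=(d+1)\,s(n,b).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:column}
On the shape $(a,b)$, the expected number of vertical exchanges in the two slides that start in the first column is
\begin{equation}\label{eq:column}
\frac{a!\,(b-1)!}{n!}\,s(n,b)=\int_0^1(1-t)^a(1+t)^{b-1}\dd t.
\end{equation}
\end{lem}

\begin{proof}
Whatever the entries of the first column are, the earlier slides perform the NPS algorithm on the other columns, which form the shape $(a-1,b-1)$. By Theorem~\ref{thm:nps} they produce a uniformly random presorted tableau $P$. The slide from $(2,1)$ then sorts the second row, and the slide from $(1,1)$ contains at most one vertical exchange. We claim that it contains one if and only if $P$ is bad.

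If there is no vertical exchange, then $P$ becomes an SYT although no entry changes its row, so $P$ is good. Suppose instead that the sliding entry, having reached $(1,j)$, is about to be exchanged with the entry $k$ in $(2,j)$. Then $k$ is smaller than the sliding entry and than its right neighbour, if there is one, and hence smaller than all entries in $(1,j),\dots,(1,a)$. Thus the first row contains at most $j-1$ of the numbers $1,\dots,k$, while the second row contains $j$ of them. No entry of $P$ has changed its row so far, so $P$ is bad.

By Lemma~\ref{lem:bad} and \eqref{eq:presorted}, the probability that $P$ is bad is the left hand side of \eqref{eq:column}. Equality with the right hand side is Taylor's formula with integral remainder for $(1+t)^n$, expanded to order $a$ and evaluated at $t=1$:
\[
s(n,b)=2^n-\sum_{i=0}^{a}\binom{n}{i}=\int_0^1\frac{(1-t)^a}{a!}\,\frac{n!}{(b-1)!}(1+t)^{b-1}\dd t.\qedhere
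\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We have $A(\lambda)=\binom a2+\binom b2$ and $L(\lambda)=b$, so the first term of \eqref{eq:C} equals $a(a-1)/4+b(b-3)/4$.

Slides that start to the right of column $b$ contain no vertical exchange. For $1\le m\le b$, the columns from $b-m+1$ onwards form the shape $(d+m,m)$. Their entries are in uniformly random relative order, and the algorithm sorts them before it looks at any other column. Applying Lemma~\ref{lem:column} to each of these shapes, we obtain
\begin{align*}
\E(\ver)&=\sum_{m=1}^{b}\int_0^1(1-t)^{d+1}(1-t^2)^{m-1}\dd t
=\int_0^1(1-t)^{d+1}\,\frac{1-(1-t^2)^b}{t^2}\dd t\\
&=-\sum_{k=1}^{b}\binom bk(-1)^k\int_0^1t^{2k-2}(1-t)^{d+1}\dd t.
\end{align*}
The last integral is a beta integral with value $(2k-2)!\,(d+1)!/(d+2k)!=(2k-2)!/(d+2)_{2k-1}$. Hence \eqref{eq:C} becomes \eqref{eq:two}.
\end{proof}

\begin{rem}
The left hand side of \eqref{eq:column} gives an expression without alternating signs,
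\[
\E(\ver)=\sum_{m=1}^{b}\frac{s(d+2m,m)}{m\binom{d+2m}{m}}.
\]
For $d=0$ put $c_m=4^m/\binom{2m}{m}$. Since $2s(2m,m)=4^m-\binom{2m}{m}$, the $m$-th summand is $(c_m-1)/(2m)=c_m-c_{m-1}-1/(2m)$. Telescoping recovers the evaluation
\[
C\big((b,b)\big)=\frac{b(b-2)}{2}+\frac{2^{2b+1}}{\binom{2b}{b}}-2-\sum_{m=1}^{b}\frac1m,
\]
which was found with \texttt{Sigma} in \cite[Section~6]{SS17}.
\end{rem}

\section{Imbalanced scaling}\label{sec:pq}

In this section we apply Proposition~\ref{prop:signed} to diagrams that are much longer in one direction than in the other.

\smallskip
Let $1\le p,q\le\infty$ with $1/p+1/q=1$, and write $\xi=(x+y)/\sqrt2$ and $\eta=(y-x)/\sqrt2$. For every $n$ let $\lambda^{(n)}$ be a partition of $n$. Draw its cell $(i,j)$ in the $(x,y)$-plane as the rectangle
\[
j-1\le n^{1/p}\xi\le j,\qquad i-1\le n^{1/q}\eta\le i,
\]
which has area $1/n$. Let $D_n$ be the union of these rectangles, and let $y=\gamma_n(x)$ be its upper boundary, continued by $y=|x|$. Following \cite{SS17}, we say that $\lambda^{(n)}$ converges \emph{$p,q$-uniformly} to $\gamma$ if $\gamma_n\to\gamma$ uniformly and all $\gamma_n$ agree with $|x|$ outside one bounded interval. For a point of $D=\{(x,y):|x|<y<\gamma(x)\}$ let $a_\gamma$ and $\ell_\gamma$ be its distances to the graph of $\gamma$ in the directions of increasing $\xi$ and increasing $\eta$. Set $I_1=\iint_Da_\gamma\dd x\dd y$ and $I_2=\iint_D\ell_\gamma\dd x\dd y$.

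\begin{thm}[{\cite[Theorem~5.1]{SS17}}]\label{thm:pq}
Let $\lambda^{(n)}$ converge $p,q$-uniformly to $\gamma$. Then both $2C(\lambda^{(n)})$ and $W(\lambda^{(n)})$ are of the form $(I_1+o(1))\,n^{1+1/p}$ if $p<q$, and of the form $(I_2+o(1))\,n^{1+1/q}$ if $p>q$.\footnote{The exponent in the second case is the one given in the introduction of \cite{SS17}. The statement of Theorem~5.1 there has $p$ in place of $q$, which is a misprint.}
\end{thm}

\begin{proof}
We suppress the argument $\lambda^{(n)}$. The slide from $(i,j)$ has at most $\arm(i,j)$ horizontal and at most $\leg(i,j)$ vertical steps, so $\hor\le A$ and $\ver\le L$. The hook tableaux $H=\arm$ and $H=-\leg$ both occur as outputs, so \eqref{eq:signed} yields $\max\{A,L\}\le W\le A+L$. Proposition~\ref{prop:signed} also gives
\[
2C=A-L+4\,\E(\ver)=L-A+4\,\E(\hor).
\]
Hence each of $2C$ and $W$ differs from $A$ by at most $3L$, and from $L$ by at most $3A$.

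Suppose that $p<q$. The sets $D_n$ are uniformly bounded, so $L=O(n^{1+1/q})=o(n^{1+1/p})$. On the other hand
\[
A=\sum_{(i,j)\in\lambda^{(n)}}(j-1)=n^{1+1/p}\iint_{D_n}\xi\dd x\dd y-\frac n2.
\]
The symmetric difference of $D_n$ and $D$ has area $\int|\gamma_n-\gamma|\dd x\to0$, so the integral tends to $\iint_D\xi\dd x\dd y$. This limit equals $I_1$, because each slice of $D$ with constant $\eta$ is an interval $0<\xi<c$ on which $a_\gamma=c-\xi$. For $p>q$ interchange $A$ with $L$ and $\xi$ with $\eta$.
\end{proof}

\end{document}
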